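\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\CFD}{\widehat{\mathrm{CFD}}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rnk}{\mathrm{rnk}}

\begin{document}

\title{Floer homology of branched covers and regluing arc complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldwin, Hanselman and Sivek showed that bounding the genus, and the growth rate of knot Floer homology in cyclic branched covers, leaves only finitely many fibered knots and bounds their volume. They asked whether this holds for all knots, and observed that a positive answer would imply Gordon's conjecture on descending chains of ribbon concordances. We show that the answer is negative. In every genus $g\geq 1$ we construct hyperbolic knots $K^1,K^2,\dots$ of unbounded volume such that, for every $n$,
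$$\dim\HFK\big(\Sigma_n(K^i),K^i_n\big)$$
does not depend on $i$. The main tool is a regluing operation along a surface of genus two which preserves the rank of Floer homology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology, introduced by Ozsv\'ath and Szab\'o \cite{OS-knot} and by Rasmussen \cite{Ras}, does not determine a knot even up to finite ambiguity \cite{HW,Wang}. A stronger invariant is obtained by passing to branched covers \cite{Grigsby,Levine}. For a knot $K\subset S^3$ let $\Sigma_n(K)$ denote the $n$-fold cyclic branched cover, let $K_n\subset\Sigma_n(K)$ denote the lift of $K$, and set
$$r_n(K)=\dim_\F\HFK\big(\Sigma_n(K),K_n\big),\qquad \F=\Z/2\Z.$$

Baldwin, Hanselman and Sivek prove in \cite[Theorem 1.7]{BHS} that for given $M$ and $g$ only finitely many \emph{fibered} knots of genus $g$ satisfy $r_n(K)\leq M^n$ for infinitely many primes $n$. They also show that the Gromov norm of the complement of any such knot is at most $\frac{3\pi}{v_3}(2g-1)\log M$, where $v_3$ is the volume of the regular ideal tetrahedron. They ask in \cite[Question 1.8]{BHS} whether the theorem holds without the hypothesis that the knots are fibered. As they explain, the finiteness statement would imply that every knot has finitely many predecessors under ribbon concordance. In particular, it would imply Gordon's conjecture \cite{Gordon} that there is no infinite descending chain of distinct ribbon concordant knots.

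In this paper we answer the question in the negative. Both conclusions fail in every positive genus, even for hyperbolic knots, and even if the entire sequence $r_1,r_2,\dots$ is fixed.

\begin{thm}\label{thm:main}
Let $V$ be the Seifert matrix of a Seifert surface of genus $g\geq1$ for some knot. There is a sequence $K^1,K^2,\dots$ of hyperbolic knots in $S^3$ with the following properties.
\begin{enumerate}
\item Each $K^i$ bounds a Seifert surface of genus $g$ with Seifert matrix $V$.
\item The volume of $S^3\setminus K^i$ tends to infinity with $i$.
\item For every $n\geq1$ the number $r_n(K^i)$ is independent of $i$.
\item For every $n\geq 1$ the dimension of $\HF(\Sigma_n(K^i))$ is independent of $i$. The same is true if a fixed manifold with torus boundary is glued to the exterior of $K^i_n$, by a map which is fixed in meridian and longitude coordinates.
\end{enumerate}
\end{thm}

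\begin{cor}\label{cor:question}
For every $g\geq1$ there is a constant $M$ such that the hyperbolic knots of genus $g$ which satisfy $r_n(K)\leq M^n$ for all $n$ are infinite in number and have unbounded volume.
\end{cor}

The statement cannot be repaired by admitting all solvable covers, or all covers of bounded degree.

\begin{cor}\label{cor:covers}
For every $N$ there is a sequence of hyperbolic knots of genus one which satisfies (2), (3) and (4), and has the following further property. Every finite connected cover of $S^3\setminus K^i$ which has degree at most $N$, or has solvable monodromy group, is cyclic.
\end{cor}

The approach resembles Eftekhary's work on splicing \cite{Ef}. There a nice Heegaard diagram, in the sense of Sarkar and Wang \cite{SW}, is used to present the complex of a manifold glued along a torus as a cube of complexes. The maps in the cube come from exact triangles, their ranks are determined by the dimensions of the groups in these triangles, and the rest of the computation is linear algebra. One consequence is that a knot complement enters the Floer homology of a splice only through a small amount of algebraic data. We use a similar mechanism, in the bordered form of \cite{LOT,Zarev}, to find a piece which may be reglued in many ways without changing the rank of Floer homology. If the piece is disjoint from a Seifert surface, the same is then true in all cyclic covers at once.

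More precisely, let $T$ be a torus, $D\subset T$ a disk and $\Sigma=T\setminus\mathrm{Int}(D)$. Let $b\subset T\times[-1,1]$ be any properly embedded arc which joins the two boundary components, with a tubular neighbourhood $\nd(b)$ meeting the boundary in $D\times\{\pm1\}$. Let $E$ denote the exterior of $b$. Then
$$\partial E=\Sigma_+\cup A\cup\Sigma_-,\qquad \Sigma_\pm=\Sigma\times\{\pm1\},$$
where $A$ is an annulus. A diffeomorphism $\phi$ of $\Sigma$ which is the identity near $\partial\Sigma$ gives a diffeomorphism $\widehat\phi$ of $\partial E$, equal to $\phi$ on both $\Sigma_+$ and $\Sigma_-$ and to the identity on $A$. If $E$ is embedded in the interior of a three-manifold $Y$ and $f$ is a diffeomorphism of $\partial E$, set
$$Y[f]=\big(Y\setminus\mathrm{Int}(E)\big)\cup_f E.$$

\begin{thm}\label{thm:reglue}
Let $Y$ be a connected balanced sutured manifold which contains $E$ in its interior. For every $\phi$ as above,
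$$\dim\SFH\big(Y[\widehat\phi\,]\big)=\dim\SFH(Y).$$
\end{thm}

Here $\SFH$ is the sutured Floer homology of Juh\'asz \cite{Juhasz} over $\F$, which includes $\HF$ and $\HFK$ as special cases. We do not claim that regluing preserves Maslov gradings. However, the finiteness statement also fails when relative gradings are recorded, and here ordinary splicing is enough. The following is proved in Section~\ref{sec:whitehead}.

\begin{thm}\label{thm:whitehead}
For $t\geq1$ let $W^t$ be the untwisted positive Whitehead double of the pretzel knot $P(-3,3,2t+1)$. These are distinct ribbon knots of genus one. For every $n$ the groups $\HFK(\Sigma_n(W^t),W^t_n)$, $t\geq 1$, are isomorphic as relatively bigraded vector spaces.
\end{thm}

The families of Hedden and Watson \cite{HW} and of Wang \cite{Wang} concern the case $n=1$. They are obtained by twisting a band, and so have bounded volume. Moore and Starkston \cite{MS} found pairs of genus two mutants with the same value of $r_1$. The regluing in Theorem~\ref{thm:reglue} is modelled on the annulus twist of Osoinach \cite{Osoinach} and its iteration by Abe, Jong, Luecke and Osoinach \cite{AJLO}. Comparing the ranks of maps in the surgery triangles of two knots is also the idea behind the trace invariants of Hayden, Mark and Piccirillo \cite{HMP}.

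\begin{remark}
Our results rule out the route to Gordon's conjecture which is suggested in \cite{BHS}. They do not disprove that conjecture, or the conjecture that every knot has finitely many ribbon predecessors.
\end{remark}

\section{Squares of exact triangles}

\subsection{A lemma from linear algebra}
Suppose that finite dimensional chain complexes $C_{i,j}$ over $\F$ are given for $i,j\in\{\infty,0,1\}$. No grading is assumed. Suppose that they form a commutative diagram whose rows and columns are short exact sequences
\begin{equation}\label{eq:square}
\begin{split}
&0\to C_{\infty,j}\to C_{0,j}\to C_{1,j}\to0,\\
&0\to C_{i,\infty}\to C_{i,0}\to C_{i,1}\to0.
\end{split}
\end{equation}
Let $\Hb_{i,j}$ denote the homology of $C_{i,j}$, and let $h_{i,j}$ denote its dimension.

\begin{lem}\label{lem:algebra}
If $h_{\infty,0}$, $h_{1,0}$, $h_{0,\infty}$ and $h_{0,1}$ are all equal to $h_{0,0}/2$, then $h_{1,\infty}=h_{\infty,1}$.
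\end{lem}

\begin{proof}
Consider the commutative square
$$\begin{CD}
\Hb_{\infty,\infty}@>{f_\infty}>>\Hb_{0,\infty}\\
@V{g_\infty}VV @VV{g_0}V\\
\Hb_{\infty,0}@>{f_0}>>\Hb_{0,0}.
\end{CD}$$
Each of its four maps belongs to an exact triangle, and therefore
\begin{equation}\label{eq:ranks}
\rnk(f_j)=\frac{h_{\infty,j}+h_{0,j}-h_{1,j}}{2},\qquad
\rnk(g_i)=\frac{h_{i,\infty}+h_{i,0}-h_{i,1}}{2}.
\end{equation}
The hypothesis gives $\rnk(f_0)=h_{\infty,0}$ and $\rnk(g_0)=h_{0,\infty}$, so $f_0$ and $g_0$ are injective. Since $g_0f_\infty=f_0g_\infty$, the maps $f_\infty$ and $g_\infty$ have the same rank. The claim now follows from (\ref{eq:ranks}) and the equality $h_{0,\infty}=h_{\infty,0}$.
\end{proof}

\subsection{The square associated with a link}
Let $\A$ denote the torus algebra of \cite[Section 11.1]{LOT}. It is generated by orthogonal idempotents $\iota_0,\iota_1$ and by elements $\rho_1,\rho_3\in\iota_0\A\iota_1$ and $\rho_2\in\iota_1\A\iota_0$, subject to $\rho_2\rho_1=\rho_3\rho_2=0$. By \cite[Section 11.2]{LOT}, there are three bordered solid tori, whose meridians are pairwise at distance one, with the following type $D$ modules:
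\begin{align*}
N_\infty&=\A r, & \partial r&=\rho_2\rho_3\, r,\\
N_0&=\A p\oplus\A q, & \partial p&=(\rho_1+\rho_3)\,q,\quad \partial q=0,\\
N_1&=\A s, & \partial s&=\rho_1\rho_2\, s.
\end{align*}
The generators $p$ and $s$ have idempotent $\iota_0$, while $q$ and $r$ have idempotent $\iota_1$. We have relabelled the three solid tori to suit our purpose. The maps $r\mapsto q+\rho_2p$ and $p\mapsto s$, $q\mapsto\rho_2s$ are chain maps, and they give an exact sequence
\begin{equation}\label{eq:ses}
0\to N_\infty\to N_0\to N_1\to0
\end{equation}
which splits if the differentials are forgotten.

Given a framed knot, parametrize the boundary of its exterior so that filling with the first solid torus is the trivial surgery and filling with the second is $0$-surgery. Filling with the third is then $\epsilon$-surgery. The sign $\epsilon=\pm1$ depends only on orientation conventions, and its value plays no role below. We say that a framed knot is \emph{trivial} if it bounds an embedded disk which induces its framing.

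\begin{prop}\label{prop:link}
Let $\delta_+\cup\delta_-$ be a framed link in the interior of a connected balanced sutured manifold $Y$. Suppose that each of its two components becomes trivial after $0$-surgery on the other. Then $\epsilon$-surgery on $\delta_+$ and $\epsilon$-surgery on $\delta_-$ have sutured Floer homology groups of the same dimension.
\end{prop}

\begin{proof}
Join $\delta_+$ and $\delta_-$ to the sutures by disjoint arcs, and remove neighbourhoods of the knots and the arcs. This leaves a bordered sutured manifold, bordered along two punctured tori which we parametrize as above. Let $Y_{i,j}$ denote the result of gluing in the solid torus labelled $i$ in place of $\delta_+$ and the one labelled $j$ in place of $\delta_-$.

We use the following facts from \cite{Zarev}, which extend those of \cite[Chapter 8]{LOT}. The bordered sutured manifold has a nice Heegaard diagram. Such a diagram is admissible, and its type $A$ module is a finite dimensional differential module without higher products. Let $\M$ be the summand in which one arc of each torus is occupied. It is a right module over $\A\otimes\A$, and by the pairing theorem the homology of
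$$C_{i,j}=\M\otimes_{\A\otimes\A}\big(N_i\otimes N_j\big)$$
is $\SFH(Y_{i,j})$. Applying (\ref{eq:ses}) in each of the two factors gives a commutative diagram as in (\ref{eq:square}).

Since $\delta_+$ is trivial in $Y_{\infty,0}$, we have
$$Y_{1,0}\cong Y_{\infty,0}\quad\text{and}\quad Y_{0,0}\cong Y_{\infty,0}\#(S^1\times S^2).$$
Taking the connected sum with $S^1\times S^2$ doubles the dimension of $\SFH$ \cite[Proposition 9.15]{Juhasz}. Thus $h_{\infty,0}=h_{1,0}=h_{0,0}/2$. In the same way $h_{0,\infty}=h_{0,1}=h_{0,0}/2$, and Lemma~\ref{lem:algebra} completes the proof.
\end{proof}

\begin{remark}
Only the exact triangles and the commutativity of one square in homology are used. These may also be obtained by counting holomorphic polygons, as in \cite{GW}.
\end{remark}

\section{Regluing the complement of an arc}

Let $E$ be the exterior of an arc $b\subset T\times[-1,1]$, as in the introduction. For a non-separating simple closed curve $\delta\subset\Sigma$ set $\delta_\pm=\delta\times\{\pm1\}$. Curves on $\partial E$ are always given the framing induced by $\partial E$. In general $b$ cannot be made disjoint from the annulus $\delta\times[-1,1]$, and $\delta_+$ is not isotopic to $\delta_-$ in $E$. The following form of the light bulb trick is a substitute for such an isotopy.

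\begin{lem}\label{lem:bulb}
If $E$ is embedded in the interior of $Y$, then each of the framed knots $\delta_+,\delta_-\subset Y$ becomes trivial after $0$-surgery on the other.
\end{lem}

\begin{proof}
By symmetry it is enough to consider $0$-surgery on $\delta_-$. Push this curve slightly out of $E$ before performing the surgery. The resulting manifold contains $E'=E\cup\mathfrak h$, where $\mathfrak h$ is a two-handle attached along $\delta_-$.

The manifold $(T\times[-1,1])\cup\mathfrak h$ has a sphere as one of its boundary components. Cap this sphere with a ball $B$. We obtain a solid torus $S$ with boundary $T\times\{1\}$ and meridian $\delta_+$, and $E'$ is the closure of $S\setminus(B\cup\nd(b))$. Now $B\cup\nd(b)$ is a ball which meets $\partial S$ exactly in the disk $D\times\{1\}$. Hence there is a homeomorphism $E'\cong S$ which is the identity on $\Sigma_+$. It follows that $\delta_+$ bounds a properly embedded disk in $E'$, and such a disk induces the surface framing.
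\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reglue}]
The manifold $Y[f]$ again contains $E$, and $Y[f][f']=Y[ff']$. Thus the mapping classes $\phi$ for which the theorem holds, for all $Y$ and all embeddings of $E$, form a subgroup of the mapping class group of $\Sigma$. This group is generated by Dehn twists along non-separating curves. For each such curve $\delta$ it is therefore enough to treat one of the two Dehn twists along $\delta$.

Regluing $E$ by a Dehn twist along a curve in $\partial E$ is the same as $\pm1$-surgery on that curve. The sign is determined by the handedness of the twist with respect to the orientation of $\partial E$. A twist $\sigma$ along $\delta$ gives twists $\sigma_\pm$ along $\delta_\pm$, with $\widehat\sigma=\sigma_-\sigma_+$. These two twists have opposite handedness, since $\Sigma_+$ and $\Sigma_-$ induce opposite orientations on $\Sigma$. Choose $\sigma$ so that regluing by $\sigma_+$ is $\epsilon$-surgery on $\delta_+$. Regluing by $\sigma_-^{-1}$ is then $\epsilon$-surgery on $\delta_-$.

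Set $Y'=Y[\sigma_-]$. The $\epsilon$-surgeries on $\delta_+$ and on $\delta_-$ in $Y'$ are, respectively,
$$Y'[\sigma_+]=Y[\widehat\sigma]\quad\text{and}\quad Y'[\sigma_-^{-1}]=Y.$$
Lemma~\ref{lem:bulb} and Proposition~\ref{prop:link}, applied to $Y'$, show that their sutured Floer homology groups have the same dimension.
\end{proof}

\section{Hyperbolic knots of large volume}

\subsection{Excellent manifolds}
Following Myers, a compact connected oriented three-manifold with non-empty boundary is \emph{excellent} if it is not a ball, is irreducible, has incompressible boundary, and every properly embedded incompressible surface of Euler characteristic zero in it is boundary parallel. An excellent manifold whose boundary consists of tori is hyperbolic of finite volume \cite{Thurston}. We use the following cases of \cite[Theorem 1.1 and Lemma 2.1]{Myers}.

\begin{thm}[Myers]\label{thm:myers}
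Let $Z$ be a compact connected oriented three-manifold with non-empty boundary.
\begin{enumerate}
\item[(a)] If $\partial Z$ contains no sphere, then every properly embedded arc in $Z$ is homotopic, relative to its end points, to an arc with excellent exterior.
\item[(b)] Let $Z'$ be obtained by cutting $Z$ along a properly embedded two-sided surface, each component of which has negative Euler characteristic. Suppose that every component of $Z'$ is excellent. Suppose also that the two copies of the surface, and the closure of their complement in $\partial Z'$, are incompressible in $Z'$. Then $Z$ is excellent.
\end{enumerate}
\end{thm}

Since $\partial Z'$ is incompressible, the last hypothesis in (b) holds whenever all boundary curves of the two copies of the surface are essential in $\partial Z'$.

\subsection{Construction of the knots}\label{subsec:construction}
Use Theorem~\ref{thm:myers}(a) to choose the arc $b$ so that $E$ is excellent. Identify $T\times[-1,1]$ with the exterior of the Hopf link in $S^3$. The closure $H$ of $S^3\setminus E$ is a handlebody of genus two, formed by two solid tori and the one-handle $\nd(b)$. Let $c$ denote the core of the annulus $A$, and let $\tau$ denote the Dehn twist of $\partial E$ along $c$ which corresponds to $+1$-surgery.

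\begin{lem}\label{lem:sphere}
For every $\phi$ and every $t\in\Z$ the manifold $S^3[\tau^t\widehat\phi\,]$ is the three-sphere.
\end{lem}

\begin{proof}
The curve $c$ bounds a disk in $H$, so $\tau$ extends over $H$ and we may assume that $t=0$. Since $\widehat\phi$ is the identity on $A$, the union of $E$ and $\nd(b)$ in $S^3[\widehat\phi\,]$ is still $T\times[-1,1]$. Extend $\phi$ to $T$ by the identity of $D$. The attaching maps of both solid tori have been changed by $\phi$, and the diffeomorphism $\phi\times\mathrm{Id}$ of $T\times[-1,1]$ undoes this change.
\end{proof}

Let $F$ be a Seifert surface of genus $g\geq1$ with Seifert matrix $V$, and set $J=\partial F$. Place $F$ inside a ball in the interior of $H$. The neighbourhood $\nd(F)$ is a handlebody of genus $2g$. Let $\Delta_1$ and $\Delta_2$ be disjoint parallel non-separating meridian disks in it. By Theorem~\ref{thm:myers}(a) there is an arc $e$ in the exterior of $F$ in $H$ which joins $\partial\Delta_1$ to $\partial\Delta_2$ and has excellent exterior.

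Enlarge the two disks slightly and join them by a band along $e$. This gives a disk $\Delta\subset H$ which meets $\nd(F)$ in $\Delta_1\cup\Delta_2$. After adding a half twist to the band if necessary, the unknot $U=\partial\Delta$ has linking number zero with every curve on $F$. Let $Q_m$ denote the result of $1/m$-surgery on $U$ in the exterior of $J$ in $H$.

\begin{lem}\label{lem:Q}
For all sufficiently large $m$ the manifold $Q_m$ is excellent.
\end{lem}

\begin{proof}
Let $R$ be the exterior of $F\cup U$ in $H$. Cutting $R$ along the pair of pants $\Delta\cap R$ gives the exterior of $e$, which is excellent. The two copies of the pair of pants lie on the boundary of the handlebody $\nd(F\cup\Delta)$. Each of their boundary curves is either a non-separating meridian of this handlebody, or a copy of $U$, which separates its boundary into pieces of genus $1$ and $2g$. All these curves are essential, and so $R$ is excellent by Theorem~\ref{thm:myers}(b).

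Let $R'$ be the exterior of $J\cup U$ in $H$. Cutting $R'$ along $F$ gives $R$, and $g\geq1$, so $R'$ is excellent as well. The double of $R'$ along $\partial H$ is then excellent, and hence hyperbolic. By the hyperbolic Dehn filling theorem \cite{Thurston-notes}, the double of $Q_m$ along $\partial H$ is hyperbolic for large $m$. An essential sphere, disk, annulus or torus in $Q_m$ would give such a surface in the double. Thus $Q_m$ is excellent.
\end{proof}

Fix one such $m$ and write $Q=Q_m$. By Lemma~\ref{lem:sphere}, $1/m$-surgery on the unknot $U\subset H\subset S^3[\tau^t\widehat\phi\,]$ gives the three-sphere, which we orient compatibly with $H$. Let $K_{\phi,t}$ denote the image of $J$ in it. The exterior of this knot is
$$X_{\phi,t}=Q\cup_{\tau^t\widehat\phi}E=X_{\mathrm{Id},t}[\widehat\phi\,].$$

\begin{prop}\label{prop:knots}
Every $K_{\phi,t}$ is hyperbolic. It bounds a Seifert surface of genus $g$ with Seifert matrix $V$, which is disjoint from $E$ and meets $Q$ in a surface independent of $\phi$ and $t$.
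\end{prop}

\begin{proof}
The manifold $X_{\phi,t}$ is the union of two excellent manifolds along a closed surface of genus two. It is therefore excellent, and hence hyperbolic. For the Seifert surface take the image of $F$. Before the surgery $F$ lies in a ball in $H$, so its Seifert matrix is $V$. Surgery on $U$ does not change this matrix, because $U$ has linking number zero with every curve on $F$.
\end{proof}

\subsection{A lower bound for the volume}
Let $v_8$ denote the volume of the regular ideal octahedron. We use a theorem of Futer, Kalfagianni and Purcell \cite[Theorem 1.1]{FKP}. If one cusp of a finite volume hyperbolic manifold $Z$ is filled along a slope which has length $\ell>2\pi$ on an embedded horospherical torus, then the result is hyperbolic with volume at least
\begin{equation}\label{eq:FKP}
\big(1-(2\pi/\ell)^2\big)^{3/2}\,\vol(Z).
\end{equation}

\begin{prop}\label{prop:volume}
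For at least one $t\in\{0,26\}$ the volume of $X_{\phi,t}$ is unbounded as $\phi$ varies.
\end{prop}

\begin{proof}
Fix $k\geq1$, and choose simple closed curves $d^1,\dots,d^{2k}$ on $\Sigma$ such that consecutive curves meet transversely in one point. In $X_{\mathrm{Id},0}$ insert a collar $\partial E\times[1,2k]$ between $E$ and $Q$. Let $Z_k$ be obtained from the interior of $X_{\mathrm{Id},0}$ by removing the annulus $c\times[1,2k]$ and the $4k$ curves $d^j_\pm\times\{j\}$. Removing the annulus has the same effect as removing the knot $c$.

Each surface $\partial E\times\{j\}$ meets $Z_k$ in two thrice-punctured spheres. Cutting along all of them decomposes $Z_k$ into the following pieces:
\begin{itemize}
\item a copy of $E$ and a copy of $Q$, each with the three curves of a pants decomposition removed from its boundary component of genus two;
\item $4k-2$ blocks of the form $\big(\mathrm{Int}(\Sigma)\times[j,j+1]\big)\setminus\big(d^j\times\{j\}\cup d^{j+1}\times\{j+1\}\big)$.
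\end{itemize}

Every piece has a complete hyperbolic metric of finite volume with totally geodesic boundary. For the first two pieces, the double along the two pairs of pants is excellent by Theorem~\ref{thm:myers}(b). It is thus hyperbolic, and the pairs of pants may be taken to be totally geodesic \cite{Adams}. Each block is obtained from one regular ideal octahedron by identifying two pairs of faces \cite[Section 2]{Agol}. Every homeomorphism between thrice-punctured spheres is isotopic to an isometry, so these metrics fit together to a complete metric on $Z_k$, as in \cite{Adams,Agol}. In particular,
$$\vol(Z_k)>(4k-2)v_8.$$

Fill the cusps of the curves $d^j_+$ with slope $1/l$ and those of the curves $d^j_-$ with slope $-1/l$. The result $Z$ is the complement of $c$ in the interior of $X_{\phi,0}$, where $\phi$ is a product of powers of Dehn twists along $d^1,\dots,d^{2k}$. If $l$ is large, then $Z$ is hyperbolic and $\vol(Z)>(4k-2)v_8$, since volume converges under hyperbolic Dehn filling \cite{Thurston-notes}.

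Let $\mu$ and $\lambda$ be the meridian and the framing curve of $c$. Filling $Z$ along $\mu+t\lambda$ gives the interior of $X_{\phi,t}$. On the maximal cusp torus around $c$ every slope has length at least $1$. By the triangle inequality the lengths of $\mu$ and $\mu+26\lambda$ add up to at least $26$, so one of them is at least $13>4\pi$. Since $(3/4)^{3/2}>1/2$, the bound (\ref{eq:FKP}) gives
$$\vol(X_{\phi,t})>(2k-1)v_8\qquad\text{for some }t\in\{0,26\}.$$
One of the two values of $t$ occurs for infinitely many $k$.
\end{proof}

\section{Passing to the branched covers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:volume} there are an integer $t$ and a sequence $\phi_1,\phi_2,\dots$ such that the complements of the knots $K^i=K_{\phi_i,t}$ have volume tending to infinity. Proposition~\ref{prop:knots} shows that these knots are hyperbolic and satisfy (1).

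The $n$-fold cyclic cover $X^n_{\phi,t}$ of $X_{\phi,t}$ is assembled from $n$ copies of the manifold obtained by cutting $X_{\phi,t}$ along the Seifert surface. This surface lies in $Q$ and does not depend on $\phi$. Hence $X^n_{\mathrm{Id},t}$ contains $n$ disjoint copies of $E$, and $X^n_{\phi,t}$ is obtained by regluing each of them by $\widehat\phi$. The boundary torus, together with its meridian and longitude, is not affected.

With two meridional sutures on its boundary, $X^n_{\phi,t}$ is a balanced sutured manifold whose sutured Floer homology has dimension $r_n(K_{\phi,t})$. Applying Theorem~\ref{thm:reglue} to the $n$ copies of $E$ one after the other, we find
$$r_n(K_{\phi,t})=r_n(K_{\mathrm{Id},t})\qquad\text{for all }\phi\text{ and }n.$$
This proves (3).

For (4), first glue the given manifold to $X^n_{\phi,t}$. Then remove a ball disjoint from the copies of $E$ and place one suture on its boundary. The sutured Floer homology of the result is $\HF$ of the closed manifold, and the same argument applies. The branched cover itself is the case of the meridional filling.
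\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
Let $V$ be the Seifert matrix of the fiber surface of a connected sum of $g$ trefoils. Since $\det V\neq0$, the Alexander polynomial of each $K^i$ has breadth $2g$, and so $K^i$ has genus exactly $g$. A knot of arc index $a$ satisfies $r_n\leq(a!)^n$ for every $n$ \cite[Lemma 2.1]{BS}. If $a$ is the arc index of $K^1$ and $M=a!$, then $r_n(K^i)=r_n(K^1)\leq M^n$ for all $i$ and $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
In Subsection~\ref{subsec:construction} let $F$ be a Seifert surface of genus one for the unknot $J$, and choose $m$ divisible by $N!$. The resulting knots $K^i$ are hyperbolic, and so they have genus one. It is enough to show that the monodromy group of each cover in question is cyclic.

The Alexander polynomial of $K^i$ is $1$, so the commutator subgroup of its knot group is perfect. Every solvable quotient of the knot group is thus cyclic.

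The knot group is also the quotient of the group of the link $J\cup U$ by the relation $\mu_U\lambda_U^m=1$. In a permutation representation of degree at most $N$ the element $\lambda_U^m$ acts trivially, and hence so does $\mu_U$. The image of the representation is then a quotient of $\pi_1(S^3\setminus J)=\Z$.
\end{proof}

\section{Splicing with pretzel knots}\label{sec:whitehead}

We end with the graded examples. Here the piece which is exchanged is a knot complement, and the principle of \cite{Ef} applies directly. We use its graded form from \cite[Chapters 10 and 11]{LOT}, which consists of two statements.
\begin{itemize}
\item For a knot $C\subset S^3$ with a given framing, the complex $\mathrm{CFK}^-(C)$ determines the graded module $\CFD$ of its exterior up to homotopy equivalence.
\item If a homology sphere is the union of this exterior and a bordered manifold $Z$ which contains a knot $K$, then $\HFK$ of $K$, with its relative Maslov and Alexander gradings, is determined by this graded module and the pair $(Z,K)$.
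\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:whitehead}]
The knots $C^t=P(-3,3,2t+1)$ are ribbon, and have Alexander polynomial $-2x+5-2x^{-1}$. Their knot Floer homology is thin \cite{OS-pretzel} (see also \cite{HW}). The complex $\mathrm{CFK}^-$ of a thin knot is determined by its Alexander polynomial and its Ozsv\'ath--Szab\'o tau invariant \cite{Petkova}, and the latter vanishes for ribbon knots. The zero framed exteriors of the knots $C^t$ thus have the same graded module $\CFD$.

The standard genus one Seifert surface of $W^t$ is disjoint from the exterior of the companion. Consequently $\Sigma_n(W^t)$ is obtained by gluing $n$ copies of the exterior of $C^t$ to a manifold which contains the lifted knot. This manifold, the knot in it and the gluing maps are independent of $t$.

If the exteriors of $n$ arbitrary knots are glued in by these maps, the result is a homology sphere. Indeed, its homology does not depend on the knots, and for $n$ unknots the result is $S^3$. We may therefore replace the copies of the exterior of $C^t$ by copies of the exterior of $C^1$ one at a time, without changing the relatively bigraded knot Floer homology.

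Finally, the branched double cover of $C^t$ is Seifert fibered with exceptional fibers of orders $3$, $3$ and $2t+1$. The knots $C^t$ are thus distinct, even up to mirror image, and by the uniqueness of the JSJ decomposition so are the knots $W^t$. They are untwisted Whitehead doubles of non-trivial ribbon knots, and hence they are ribbon knots of genus one.
\end{proof}

\end{document}
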